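\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={150mm,230mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title[Hyperbolicity of base spaces via a Schwarz lemma]{Pseudo Kobayashi hyperbolicity of base spaces via a Schwarz lemma for pluricanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deng's theorem that the base of a smooth family of minimal projective manifolds with maximal variation is pseudo Kobayashi hyperbolic. We show by the maximum principle that relative pluricanonical forms over a disc satisfy a Schwarz lemma whose constant depends only on the dimension of the fibres. One bounded form then gives an explicit lower bound for the Kobayashi--Royden metric. The proof needs no degeneration theory of Hodge structures, no Torelli theorem and no negatively curved Finsler metric. The Brody hyperbolicity of moduli spaces follows.
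\end{abstract}
\maketitle

\section{Introduction}

\subsection{Brody hyperbolicity of moduli spaces}
Viehweg and Zuo \cite{VZ03} showed that the base of a family of canonically polarized manifolds with quasi-finite moduli map contains no entire curve. They asked whether a semi-ample canonical bundle is enough \cite[Question 0.2]{VZ03}. Popa, Taji and Wu \cite{PTW19} settled the case of fibres of general type, and Deng \cite{Den18} settled the general case.

We work over $\C$. A \emph{smooth family} is a smooth projective morphism with connected fibres. A projective manifold is \emph{minimal} if its canonical bundle is semi-ample. This is the hypothesis of \cite{Den18}, as its published version \cite{Den22} makes explicit. Let $P_h$ be the coarse moduli space of polarized minimal manifolds with Hilbert polynomial $h$, polarizations being taken up to numerical equivalence \cite[\S 7.6]{Vie95}.

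\begin{thmx}[Brody hyperbolicity of moduli; Deng]\label{A}
Let $U\to V$ be a smooth family of polarized minimal manifolds over a quasi-projective variety. If the moduli map $V\to P_h$ is quasi-finite, then every holomorphic map $\C\to V$ is constant.
\end{thmx}

\subsection{Main tool: a Schwarz lemma for pluricanonical forms}
The proof in \cite{Den18,Den22}, on which \cite{DLSZ,WW} also build, has four stages. One constructs logarithmic Higgs bundles on a compactification of the base, using Deligne extensions or Hodge modules. One controls their metrics at the boundary by the estimates of Schmid and Cattani--Kaplan--Schmid. One proves a generic Torelli theorem for them. Finally one assembles a Finsler metric and shows that it is negatively curved.

We replace these stages by one inequality on the unit disc $\D$ (Theorem~\ref{C}). If $s$ is a relative $m$-canonical form on a smooth family $X\to\D$ of $n$-folds, then
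\[
\int_{X_0}|s|^{2/m}\le 8(n+1)^2\,\sup_{z\in\D}\ |z|^2\int_{X_z}|s|^{2/m}.
\]
Bounded pluricanonical forms therefore control holomorphic discs in the same way as bounded holomorphic functions do. The inequality uses only resolution of singularities and Griffiths' formulas for a smooth family. The bounded form comes from Kawamata's positivity theorem and weak semistable reduction, which are also the starting point of the earlier proofs.

Several ideas are borrowed. Fibre powers are used as in Viehweg \cite{Vie83}. The cyclic cover is that of Viehweg and Zuo \cite{VZ02,VZ03}, as is the observation that the Higgs iterates of its tautological form come from the original family. Berndtsson, P\u{a}un and Wang \cite{BPW} estimate harmonic norms near singular fibres through representatives on the total space, as we do. Inequalities like \eqref{chain} underlie the Finsler metrics of \cite{Sch12,TY15,BPW,Den22}. Our maximum argument descends from Ahlfors \cite{Ahl38}. Related ones occur in Deng's Torelli theorem and in the work of Dai and Li on Toda systems (see \cite[\S 6.3]{Li}). To our knowledge, Theorem~\ref{C} and the deduction of hyperbolicity from it are new.

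\subsection{Pseudo Kobayashi hyperbolicity}
The Kobayashi--Royden pseudo-metric $\kappa_V(\xi)$ is the infimum of $1/R$ over all holomorphic $\gamma:\D\to V$ with $\gamma'(0)=R\xi$, $R>0$. Following \cite{Den18}, we call $V$ \emph{pseudo Kobayashi hyperbolic} if $\kappa_V$ is positive definite off a proper closed subvariety. The following statement contains the main theorem of \cite{Den18}, together with the extension to good minimal models noted there.

\begin{thmx}[Pseudo Kobayashi hyperbolicity of bases; Deng]\label{B}
Let $U\to V$ be a smooth family of maximal variation over a quasi-projective variety $V\subset\PP^N$. Suppose that the fibres are minimal or, more generally, that the geometric generic fibre has a good minimal model. Then there are a dense Zariski open set $V_0\subset V_{\rm reg}$ and a continuous function $c:V_0\to(0,\infty)$ such that
\[
\kappa_V(\xi)\ge c(y)\,|\xi|_{\FS}\qquad(y\in V_0,\ \xi\in T_yV),
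\]
where $|\cdot|_{\FS}$ is the Fubini--Study norm. Thus $V$ is pseudo Kobayashi hyperbolic. Moreover, the Kobayashi pseudo-distance $d_V(p,q)$ is positive for $p\in V_0$ and $q\ne p$, and every nonconstant entire curve in $V$ lies in $V\setminus V_0$.
\end{thmx}

\section{Proofs of Theorems}

We first construct a bounded pluricanonical form, then prove the Schwarz lemma, and then combine the two.

Let $X\to T$ be a smooth family of $n$-folds and $L$ a Hermitian line bundle on $T$. We omit pull-backs of bundles on the base from the notation. For a holomorphic section $s$ of $(K_{X/T}\otimes L)^m$, put
\[
\varphi_s(y):=\int_{X_y}|s|^{2/m}.
\]
If locally $s=a\,(dx_1\wedge\dots\wedge dx_n\otimes\ell)^m$, the integrand is $|a|^{2/m}|\ell|^2\prod_j i\,dx_j\wedge d\bar x_j$. The function $\varphi_s$ is continuous, and $\varphi_{h^ms}=|h|^2\varphi_s$ for a holomorphic function $h$ on $T$. We write $X^r$ for the $r$-th fibre power over $T$, and give $\OO(-1)\subset\PP^N\times\C^{N+1}$ its Euclidean metric.

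We use two results from birational geometry.

\begin{thm}[Abramovich--Karu, Kawamata]\label{input}
Let $f:X\to Y$ be a surjective morphism of projective varieties with geometrically integral generic fibre.
\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 0.3, Lemma 6.1]{AK00}} There are a generically finite surjection $\tau:Y'\to Y$ from a projective manifold and a projective model $f':X'\to Y'$ of the main component of $X\times_YY'$ with the following properties. The map $f'$ is flat with reduced fibres. It is toroidal with respect to a normal crossing divisor $D\subset Y'$ and its preimage $f'^{-1}(D)$. The singularities of $X'$ are rational Gorenstein, hence canonical.
\item[(ii)] {\rm\cite[Theorem 1.1]{Kaw85}} Suppose that $X$ and $Y$ are smooth, that $f$ has maximal variation, and that its geometric generic fibre has a good minimal model. Then $\det f_*K_{X/Y}^m$ is big for some $m\ge1$.
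\end{enumerate}
\end{thm}

Toroidal means that, locally in the analytic topology, $f'$ is a dominant toric morphism of affine toric varieties and the two divisors are the toric boundaries. (For the passage from formal to \'etale local models, see \cite{Dnf13}.) In particular, $f'$ is smooth over $Y'\setminus D$.

The next statement is a metric counterpart of \cite[Proposition 3.9]{VZ02}.

\begin{proposition}\label{form}
Let $U\to V$ be as in Theorem~\ref{B}, with $\dim V>0$. There are integers $r,m\ge1$, a dense Zariski open set $V_0\subset V_{\rm reg}$, and a holomorphic section $s$ of $(K_{U^r/V}\otimes\OO(-1))^m$ over $V_0$ such that $0<\varphi_s\le1$ on $V_0$.
\end{proposition}

\begin{proof}
Compactify $U$ over the closure $Y\subset\PP^N$ of $V$ and apply Theorem~\ref{input}(i). Let $n$ be the fibre dimension, $K':=K_{X'/Y'}$, and $\delta$ the canonical section of $\OO(D)$. Fix continuous metrics on $K'$ and $\OO(D)$. The former defines a volume form $\mu_y$ on $X'_y$ for $y\notin D$. We claim that
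\begin{equation}\label{vol}
\mu_y(X'_y)\le C\bigl(1+\bigl|\log|\delta(y)|\bigr|\bigr)^n.
\end{equation}
By compactness, it suffices to work on a relatively compact part of a toric chart. Choose characters $x_1,\dots,x_n$ that are regular on the chart and that, together with the torus coordinates of the base, define an isogeny of tori. Invariant top forms generate the log canonical sheaves of toric varieties, and $f'^*D$ is reduced. Hence $\bigwedge_j dx_j/x_j$ generates $K'$. Each $x_j$ vanishes only on $f'^{-1}(D)$, so it divides a power of $\delta$. Thus $C^{-1}|\delta|^b\le|x_j|\le C$ for some $b$. On each fibre the map $(x_1,\dots,x_n)$ has degree at most that of the isogeny. Integrating $\prod_j i\,dx_j\wedge d\bar x_j/|x_j|^2$ over this product of annuli gives \eqref{vol}.

Theorem~\ref{input}(ii), applied to a resolution of $X'$, gives an $l$ for which $F:=f'_*K'^{\,l}$ has big determinant. By Kodaira's lemma, $(\det F)^k\otimes(\tau^*\OO(-1)\otimes\OO(-D))^l$ has a nonzero section for some $k\ge1$. Put $r:=k\operatorname{rank}F$. Outside a subset of codimension at least two in $Y'$, the sheaf $F$ is locally free and $(\det F)^k\subset F^{\otimes r}$. Taking exterior tensor products, we obtain there a section of
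\[
\bigl(K'^{\,\boxtimes r}\otimes\tau^*\OO(-1)\otimes\OO(-D)\bigr)^l
\]
on $X'^{\,r}$, which is nonzero on the general fibre by the K\"unneth formula. It extends to all of $X'^{\,r}$, because $X'^{\,r}$ is Cohen--Macaulay and flat over $Y'$. By compactness its pointwise norm is bounded. Its product $s'$ with $\delta^l$ is a section of $(K'^{\,\boxtimes r}\otimes\tau^*\OO(-1))^l$ such that
\[
\varphi_{s'}(y)\le C\,|\delta(y)|^2\,\mu_y(X'_y)^r\qquad(y\notin D).
\]
By \eqref{vol}, $\varphi_{s'}$ is bounded. Scale $s'$ so that $\varphi_{s'}\le1$.

It remains to descend to $V$. Choose $V_0\subset V_{\rm reg}$ so that $\tau$ is finite \'etale over $V_0$, say of degree $d$, and $V_0':=\tau^{-1}(V_0)$ misses $D$. Over $V_0'$, the smooth families $X'^{\,r}$ and $U^r\times_VV_0'$ are birational, so they have the same relative pluricanonical forms. After shrinking $V_0$, the birational map is birational on every fibre, so it preserves fibre integrals, and $s'$ is nonzero on every fibre. Put $m:=ld$ and
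\[
s|_{U_y^r}:=\prod_{y'\in\tau^{-1}(y)}s'|_{X'^{\,r}_{y'}}\qquad(y\in V_0).
\]
This section is holomorphic and nonzero on every fibre. By H\"older's inequality, $\varphi_s(y)\le\prod_{y'}\varphi_{s'}(y')^{1/d}\le1$.
\end{proof}

\begin{thmx}[Schwarz lemma]\label{C}
Let $X\to\D$ be a smooth family of $n$-folds, and let $s\in H^0(X,K_{X/\D}^m)$. Then
\[
\varphi_s(0)\le8(n+1)^2\sup_{z\in\D}|z|^2\varphi_s(z).
\]
\end{thmx}

We recall the Hodge theory that the proof needs. Write $\Delta:=\partial^2/\partial z\partial\bar z$. Let $g:Z\to T$ be smooth and projective of relative dimension $n$ over a domain $T\subset\C$, with the K\"ahler form given by an embedding in $T\times\PP^M$. Give $E^k:=R^kg_*\Omega^{n-k}_{Z/T}$ the $L^2$ metric of harmonic representatives. Let $\theta:E^k\to E^{k+1}$ be the Higgs field evaluated on $\partial/\partial z$. The following two facts are due to Griffiths.
\begin{enumerate}
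\item[(a)] Let $\alpha$ be a smooth $(n-k,k)$-form on $Z$ with $\dbar\alpha=dz\wedge\alpha'$. Then its Dolbeault classes on the fibres form a holomorphic section $[\alpha]$ of $E^k$, and $\theta[\alpha]=\pm[\alpha']$.
\item[(b)] A holomorphic section $e$ of $E^k$ satisfies, away from its zeros,
\[
\Delta\log|e|^2\ge\frac{|\theta^*e|^2-|\theta e|^2}{|e|^2}.
\]
\end{enumerate}
Fact (a) describes $\theta$ as the connecting map of
\[
0\to\Omega_{Z/T}^{n-k-1}\xrightarrow{\,dz\wedge\,}\Omega_Z^{n-k}\to\Omega_{Z/T}^{n-k}\to0;
\]
see \cite[\S 10.2]{Voi02}. Fact (b) follows from the curvature formula $\langle\Theta e,e\rangle=|\theta e|^2-|\theta^*e|^2$ of \cite{Gri70}, applied to each Lefschetz component.

\begin{proposition}\label{hodge}
In Theorem~\ref{C}, suppose that $s\ne0$ and that $X$ and $s$ are defined over a neighbourhood of $\overline\D$. Then there are a finite set $B\subset\overline\D$ and bounded smooth functions $u_0,\dots,u_n\ge0$ on $\overline\D\setminus B$, with $u_0=\varphi_s$, that have the following property. Wherever $u_k>0$, we have $u_{k-1}>0$ and
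\begin{equation}\label{chain}
\Delta\log u_k\ge\frac{u_k}{u_{k-1}}-\frac{u_{k+1}}{u_k}.
\end{equation}
Here $u_{-1}:=+\infty$ and $u_{n+1}:=0$.
\end{proposition}

\begin{proof}
We work over a disc $\D'\supset\overline\D$, which we shrink when necessary. Put $K:=K_{X/\D'}$. Let $Z$ be a resolution of the hypersurface $\{t^m=s\}$ in the total space of $K$, with all components retained. We may take $Z$ projective over $\D'$ \cite{BM97}, and we fix the resulting K\"ahler form on all of $Z$. Let $\pi:Z\to X$ be the projection, so that $t$ is a holomorphic section of $\pi^*K$. The map $g:Z\to\D'$ is smooth over the complement $T$ of a finite set $B\subset\overline\D$.

Since $X\to\D'$ is smooth, $dz$ vanishes nowhere on $X$. So a smooth form on $X$ whose product with $dz$ is zero is $dz$ times a smooth form. View the canonical trivialization of $K_X\otimes K^{-1}$ as a holomorphic $K^{-1}$-valued $(n+1,0)$-form, and write it as $dz\wedge\beta_0$. Then $dz\wedge\dbar\beta_0=0$. We obtain inductively smooth $K^{-1}$-valued $(n-k,k)$-forms $\beta_k$ on $X$ with
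\[
\dbar\beta_k=dz\wedge\beta_{k+1},\qquad\beta_{n+1}=0.
\]
Indeed, applying $\dbar$ to this equation gives $dz\wedge\dbar\beta_{k+1}=0$, which allows the next step.

The forms $\alpha_k:=t\cdot\pi^*\beta_k$ are smooth on all of $Z$, including the fibres over $B$, and $\dbar\alpha_k=dz\wedge\alpha_{k+1}$. By (a), the sections $e_k:=[\alpha_k]$ are holomorphic on $T$, and $\theta e_k=\pm e_{k+1}$. Put $u_k:=|e_k|^2/m$. On each fibre $\alpha_0$ is an $m$-th root of $\pi^*s$, and $\pi$ is an $m$-sheeted covering over $\{s\ne0\}$. Hence $u_0=\varphi_s$. For $k\ge1$,
\[
|e_k|^2=|\langle\theta e_{k-1},e_k\rangle|\le|e_{k-1}|\,|\theta^*e_k|,
\]
so (b) gives \eqref{chain}. For $k=0$, \eqref{chain} is (b) itself.

Finally, a harmonic form minimizes the $L^2$ norm in its Dolbeault class. Thus
\[
|e_k(z)|^2\le\operatorname{vol}(Z_z)\cdot\max_{g^{-1}(\overline\D)}|\alpha_k|^2\qquad(z\in\overline\D\setminus B).
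\]
The volume is constant on $T$, so $u_k$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume $s\neq0$. By pulling back under $z\mapsto Rz$ with $R<1$ and letting $R\to1$, we may also assume that Proposition~\ref{hodge} applies. Put
\[
\rho:=(1-|z|^2)^2,\qquad\varepsilon:=\frac1{4(n+1)^2},\qquad a_k:=(n+k)(n+1-k).
\]
Then $\rho\,\Delta\log\rho=-2$, $a_k-a_{k+1}=2k$ and $a_{n+1}=0$. For $\nu>0$ let $\chi(z):=\prod_{b\in B}|(z-b)/2|^\nu$. We have $\chi\le1$ on $\overline\D$, and $\log\chi$ is harmonic off $B$. Since the $u_k$ are bounded, the functions
\[
w_k:=(|z|^2+\varepsilon)\,\chi\,\frac{\rho^ku_k}{a_1\cdots a_k}\qquad(0\le k\le n),
\]
extended by zero on $B$, are continuous on $\overline\D$. Choose $k$ and $z_0\in\overline\D$ so that $w_k(z_0)$ is as large as possible. This value is positive, so $z_0\notin B$ and $u_k(z_0)>0$.

We claim that $k=0$ and $|z_0|^2\ge\varepsilon$. This is clear if $|z_0|=1$, where $\rho$ vanishes. Suppose that $|z_0|<1$, and evaluate everything at $z_0$. Then $\Delta\log w_k\le0$, and \eqref{chain} gives
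\begin{equation}\label{max}
0<\frac{\varepsilon\rho}{(|z_0|^2+\varepsilon)^2}\le2k+\frac{\rho u_{k+1}}{u_k}-\frac{\rho u_k}{u_{k-1}}.
\end{equation}
We have $\rho u_{k+1}/u_k\le a_{k+1}$. For $k<n$ this is the inequality $w_{k+1}\le w_k$, and for $k=n$ both sides vanish. If $k\ge1$, then $w_{k-1}\le w_k$ gives $\rho u_k/u_{k-1}\ge a_k$. The right side of \eqref{max} would then be at most $2k+a_{k+1}-a_k=0$, which is impossible. So $k=0$, and the right side is at most $a_1=n(n+1)$. If $|z_0|^2<\varepsilon$, the middle term of \eqref{max} would exceed
\[
\frac{1-2\varepsilon}{4\varepsilon}=(n+1)^2-\frac12>n(n+1).
\]
This proves the claim.

For $z\in\overline\D\setminus B$ we now have
\[
\varepsilon\chi(z)\varphi_s(z)\le w_0(z)\le w_0(z_0)\le2|z_0|^2\varphi_s(z_0)\le2\sup_{\zeta\in\D}|\zeta|^2\varphi_s(\zeta).
\]
Let $\nu\to0$, so that $\chi(z)\to1$, and then let $z\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
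We may assume $\dim V>0$. Take $r,m,V_0,s$ from Proposition~\ref{form}, and let $n$ now be the fibre dimension of $U^r\to V$. We show that every holomorphic $\gamma:\D\to V$ with $y:=\gamma(0)\in V_0$ satisfies
\begin{equation}\label{main}
\varphi_s(y)\,|\gamma'(0)|_{\FS}^2\le8(n+1)^2.
\end{equation}
Lift $\gamma$ to a holomorphic map $\Gamma=(\gamma_0,\dots,\gamma_N):\D\to\C^{N+1}\setminus\{0\}$. After scaling and a unitary change of coordinates, $\Gamma(0)=(1,0,\dots,0)$ and $|\gamma_1'(0)|=|\gamma'(0)|_{\FS}$.

Let $X\to\D$ be the pull-back of $U^r\to V$. It is smooth over the whole disc. Since $\Gamma$ trivializes $\gamma^*\OO(-1)$, we can write $\gamma^*s=\sigma\otimes\Gamma^m$. Here $\sigma$ is a section of $K_{X/\D}^m$, defined away from the fibres over the discrete set $\gamma^{-1}(V\setminus V_0)$, and
\[
|\Gamma|^2\varphi_\sigma=\varphi_s\circ\gamma\le1.
\]
If $a(x,z)$ is a local coefficient of $\sigma$, then $|a|^{2/m}$ is plurisubharmonic in the fibre variable $x$. By the mean value inequality, $a$ is locally bounded near the missing fibres. So $\sigma$ extends holomorphically to $X$, and $|\Gamma|^2\varphi_\sigma\le1$ on $\D$ by continuity. Theorem~\ref{C}, applied to $(\gamma_1/z)^m\sigma$, gives
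\[
|\gamma_1'(0)|^2\varphi_s(y)\le8(n+1)^2\sup_\D|\gamma_1|^2\varphi_\sigma\le8(n+1)^2.
\]
This is \eqref{main}. The bound for $\kappa_V$ follows, with $c:=\sqrt{\varphi_s/8}\,/(n+1)$.

Composing $\gamma$ with automorphisms of $\D$, we get $c(\gamma(z))|\gamma'(z)|_{\FS}\le(1-|z|^2)^{-1}$ whenever $\gamma(z)\in V_0$. Given $p\in V_0$ and $q\neq p$, fix a small closed ball around $p$ in $V_0\setminus\{q\}$. The function $c$ has a positive minimum on this ball, and every chain of discs from $p$ to $q$ traces a path that leaves it. Hence $d_V(p,q)>0$.

Finally, let $\gamma:\C\to V$ be holomorphic with $\gamma(z_0)\in V_0$. Applying \eqref{main} to $z\mapsto\gamma(z_0+Rz)$ and letting $R\to\infty$ gives $\gamma'(z_0)=0$. Thus $\gamma'$ vanishes on the nonempty open set $\gamma^{-1}(V_0)$, and $\gamma$ is constant.
\end{proof}

\begin{rem}
The cyclic cover is taken only after restriction to a disc, and the constant in Theorem~\ref{C} does not depend on $B$. This is why the discriminant of the cover needs no attention. The Fubini--Study norm enters \eqref{main} through the coordinate $\gamma_1$, which is why the generic Torelli theorem of \cite{Den18} is not needed. As in \cite{Den18}, the argument does not show that one can take $V_0=V$ for an effectively parametrized family.
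\end{rem}

We finish with the standard reduction of \cite{VZ03,Den18}.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $W\subset V$ be the Zariski closure of a nonconstant entire curve. It is irreducible, and we check that the family over $W$ has maximal variation.

Birational maps between minimal manifolds are isomorphisms in codimension one \cite[Theorem 3.52]{KM98}. Such a map is an isomorphism if it carries an ample class to an ample class. So a polarized minimal manifold birational to a fixed fibre $U_y$ is determined, as a point of $P_h$, by the class in $H^2(U_y,\mathbb Z)$ of the transform of its polarization. There are countably many such classes, and $W\to P_h$ is quasi-finite. Hence each fibre over $W$ is birational to at most countably many others, and the variation is maximal.

Theorem~\ref{B} now confines the curve to a proper closed subvariety of $W$. This contradicts the definition of $W$.
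\end{proof}

\end{document}
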